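\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\umax}{u^{max}}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{oss}{Remark}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\begin{document}
\begin{frontmatter}

\title{Optimal lockdown strategies in SIR epidemic models with discounting and uncertain vaccine arrival}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the optimal reduction of transmission in an SIR (Susceptible-Infected-Recovered) epidemic when future costs are discounted or, equivalently, when a vaccine and a cure arrive at an exponentially distributed time. This non-convex problem is the standard planning model of economic epidemiology. Its solutions have been explored mainly by simulation, because the known single-lockdown theorems require undiscounted costs.

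We prove that an optimal strategy never lifts restrictions and later reimposes them. This holds for every discount rate below the recovery rate, every initial state and every continuous intervention cost, convex or not. The health cost can be any convex function satisfying a growth condition, which includes the usual linear and quadratic costs. A counterexample shows that the growth condition cannot be dropped.

For linear costs, the intervention consists of at most two phases of maximum control and two singular phases, and the singular control is an explicit function of the state. For any positive discount rate in the above range there are problems in which no optimal control is bang-bang.
\end{abstract}
\end{frontmatter}

\section{Introduction}

When a new pathogen spreads and no vaccine is available, limiting contacts is often the only way to slow the epidemic. Such measures are expensive, and during the COVID-19 pandemic many countries lifted them only to reintroduce them a few months later. It is natural to ask whether a sequence of separate lockdowns can be optimal when neither the pathogen nor the available information changes.

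The answer depends on how the future is valued. A planner who hopes for a vaccine gains from postponing infections as well as from preventing them. The usual way to describe this is to let a vaccine and a cure arrive at an exponentially distributed time, which amounts to discounting. Lin et al.\ \cite{lin} used this formulation for non-pharmaceutical interventions, and it became the reference model in economics through the works of Alvarez et al.\ \cite{alvarez}, Farboodi et al.\ \cite{farboodi} and Assenza et al.\ \cite{assenza}. In these studies the time course of the optimal policy is obtained mainly by numerical methods. Closed forms are available for simplified models with one state variable \cite{gonzalez}. Calvia et al.\ \cite{calvia} stressed that the problem of \cite{alvarez} is not convex, and analysed its value function through the Hamilton--Jacobi--Bellman equation. In a richer model, which includes lockdown fatigue, Caulkins et al.\ \cite{caulkins} found numerically that repeated lockdowns can be optimal.

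Much more is known without discounting. On a fixed horizon, Kruse \& Strack \cite{kruse} gave conditions under which optimal distancing is single-peaked, and bang-bang with at most two switches if costs are linear. One lockdown of maximum intensity minimizes the final size when there is a limit on the intervention window \cite{bliman,ketcheson}, on its duration \cite{feng,blimanduprez} or on its total linear cost \cite{britton}. Britton \& Leskel\"a \cite{britton} listed nonlinear intervention costs as an open problem, and observed that the prospect of a vaccine could change the optimal strategy considerably. To our knowledge, it has remained open whether a second lockdown can be optimal in the discounted SIR model, even for linear costs.

Our starting point is an argument of Bolzoni et al.\ \cite{bolzoni} for a different problem, the minimization of the eradication time (see also \cite{hynd,park}). There the Hamiltonian is zero. At a switching time this determines the adjoint variables, so the direction of the switch is given by the sign of a monotone function of the state. With discounting the Hamiltonian is no longer zero, but it is proportional to the remaining cost \cite{michel}. The same elimination then expresses the direction of a switch through the state and the remaining cost. The resulting function need not be monotone, and we control its sign changes by two new inequalities for the remaining cost.

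Here we prove that: (\textit{i}) every optimal strategy has a single intervention period, for arbitrary intervention costs and a large class of convex health costs; (\textit{ii}) for linear costs this period has at most four phases, and singular phases can be unavoidable; and (\textit{iii}) convexity of the health cost alone does not exclude a second lockdown.

\section{Optimal control problem: general setting}\label{setting}

We consider the controlled SIR model
\begin{equation}\label{SIR}
\begin{cases}
\dot S=-\beta(1-u)SI\\
\dot I=\beta(1-u)SI-\gamma I,
\end{cases}
\qquad S(0)>0,\quad I(0)>0,
\end{equation}
where $S$ and $I$ are the susceptible and infected populations, $\beta>0$ is the transmission rate and $\gamma>0$ is the recovery rate. The control $u(t)$ is the fraction by which transmission is reduced. It is a measurable function with values in a compact set $U\subset[0,1]$ that contains $0$ and at least one other point. The goal is:
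\begin{equation}\label{OC}
\text{minimize}\quad J(u)=\int_0^\infty e^{-\delta t}\big[F(I(t))+C(u(t))\big]\,dt\quad\text{subject to \eqref{SIR}}.
\end{equation}
If the interest rate is $r$, and all costs stop when a vaccine and a cure arrive at rate $\nu$, then $J$ is the expected cost with $\delta=r+\nu$. A cost per new infection corresponds to a linear $F$, because the discounted incidence equals $(\gamma+\delta)\int_0^\infty e^{-\delta t}I\,dt-I(0)$.

Throughout the paper we assume that:
\begin{itemize}
\item $0<\delta<\gamma$;
\item the intervention cost $C:U\to[0,\infty)$ is continuous and $C(0)=0$;
\item the health cost $F\in\mathcal C^2([0,\infty))$ is convex, $F(0)=0$, and $F'(I)>0$ for $I>0$.
\end{itemize}
The first assumption is mild: an infectious period of ten days and a mean wait of one year for the vaccine give $\delta/\gamma\approx0.03$. The main theorem also uses the growth condition
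\begin{equation}\label{G}
F''(I)/I^3\ \text{ is non-increasing on }(0,\infty).\tag{G}
\end{equation}
It holds for every polynomial of degree at most five with non-negative coefficients.

\begin{defin}[Single intervention period]
A control has a single intervention period if there is an interval, possibly empty or unbounded, such that $u>0$ almost everywhere (a.e.) inside it and $u=0$ a.e.\ outside it.
\end{defin}

Along a given trajectory, we denote the remaining cost by
\[
V(t)=\int_t^\infty e^{-\delta(s-t)}\big[F(I(s))+C(u(s))\big]\,ds .
\]
We use the following form of Pontryagin's Minimum Principle. It is of a known type \cite{michel,aseev}, and \ref{appA} gives a short proof for our model.

\begin{teo}[Minimum Principle]\label{PMP}
Let $u^*$ be optimal for \eqref{OC}, and let
\[
\H=F(I)+C(u)+(1-u)\psi-\gamma I\lambda_I,\qquad \psi=\beta SI(\lambda_I-\lambda_S).
\]
There are solutions of $\dot\lambda_S=\delta\lambda_S-\partial_S\H$, $\dot\lambda_I=\delta\lambda_I-\partial_I\H$ such that:
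\begin{enumerate}
\item $u^*(t)$ minimizes $C(w)-w\psi(t)$ over $w\in U$, for a.e.\ $t$;
\item the minimized Hamiltonian equals $\delta V(t)$ for every $t$;
\item $S\lambda_S$ and $I\lambda_I$ are bounded.
\end{enumerate}
\end{teo}

Let
\[
\kappa=\inf\{C(w)/w:\ w\in U,\ w>0\}
\]
be the infimum of the cost per unit of control. By condition 1, up to a null set,
\begin{equation}\label{rule}
u^*=0\ \text{ where }\psi<\kappa,\qquad u^*>0\ \text{ where }\psi>\kappa .
\end{equation}

\subsection{Admissible optimal controls}

The following is our main result. It applies to every optimal control. One exists whenever $U$ is an interval and $C$ is convex (Theorem \ref{exist}).

\begin{teo}\label{main}
Assume \eqref{G}. Then every optimal control for problem \eqref{OC} has a single intervention period. If $\kappa=0$, this period is $[0,\infty)$. If $\kappa>0$, it is bounded; moreover, if it has positive length and begins at a time $t>0$, then $S(t)\ge\gamma/\beta$.
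\end{teo}
\begin{proof} See \ref{pfmain}. \end{proof}

The idea of the proof is as follows. When $\psi=\kappa$, condition 2 of Theorem \ref{PMP} eliminates the adjoint variables and gives
\[
\dot\psi=\beta S Z,\qquad Z=\kappa\Big(1-\frac{\gamma-\delta}{\beta S}\Big)-\delta V-\big(IF'(I)-F(I)\big).
\]
Between two interventions, $Z$ would have to cross zero from below. A comparison of $V$ with $I\lambda_I$ shows that such a crossing must satisfy $S\ge\gamma/\beta+I$. An explicit lower bound for $V$ then gives $Z<0$ at the crossing, which is a contradiction.

\section{Linear costs}

In this section $F(I)=aI$, $C(u)=\kappa u$ and $U=[0,\umax]$, with $a,\kappa>0$. We define the singular feedback
\begin{equation}\label{us}
u_s(S,I)=1-\frac{\delta\,\big[a\beta SI+\kappa(\gamma-\delta)\big]}{\kappa\beta\,\big[\delta S+(\gamma-\delta)I\big]} .
\end{equation}

\begin{teo}\label{linear}
For every optimal control there are times $0\le t_1\le\dots\le t_5<\infty$ such that, a.e.,
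\[
u^*(t)=\begin{cases}
0 & \text{on }(0,t_1)\cup(t_5,\infty)\\
\umax & \text{on }(t_1,t_2)\cup(t_3,t_4)\\
u_s(S(t),I(t)) & \text{on }(t_2,t_3)\cup(t_4,t_5).
\end{cases}
\]
\end{teo}
\begin{proof} See \ref{pflinear}. \end{proof}

Problem \eqref{OC} thus reduces to the choice of at most five switching times.

\subsection{Complete lockdown}

If transmission can be stopped completely, two switching times suffice.

\begin{teo}\label{complete}
Let $\umax=1$. For every optimal control there are times $0\le\tau_1\le\tau_2<\infty$ such that, a.e., $u^*$ is constantly $0$ or constantly $1$ on $(0,\tau_1)$, equals $u_s\in(0,1)$ on $(\tau_1,\tau_2)$, and vanishes afterwards.

Moreover, for each $S(0)>\gamma/\beta$ there is $\kappa_0>0$ with the following property. If $\kappa<\kappa_0$ and $I(0)$ is sufficiently small, then every optimal control starts with $u^*=0$ and has $0<\tau_1<\tau_2$. In particular, no optimal control is bang-bang.
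\end{teo}
\begin{proof} See \ref{pfcomplete}. \end{proof}

\section{Nonlinear costs}

In the model of Alvarez et al.\ \cite{alvarez}, locking down a fraction $L\in[0,\bar L]$ of the population multiplies transmission by $(1-\theta L)^2$, with $0<\theta\bar L\le1$. Without antibody tests, the lockdown costs $wL$ per unit time. The fatality rate is an increasing affine function of $I$. This is problem \eqref{OC} with a quadratic $F$ and with
\[
u=1-(1-\theta L)^2,\qquad C(u)=\frac w\theta\big(1-\sqrt{1-u}\big),\qquad \kappa=\frac{w}{2\theta}.
\]
Since $C$ is convex and \eqref{G} holds, Theorems \ref{main} and \ref{exist} give the following.

\begin{cor}
In the model of \cite{alvarez} without antibody tests, with $r+\nu<\gamma$, an optimal lockdown exists, and every optimal lockdown is in force on a single bounded interval.
\end{cor}

Without \eqref{G} a second lockdown can be optimal, but it can begin only in a specific region of the state space.

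\begin{teo}\label{sharp}
(a) Do not assume \eqref{G}. If an optimal control vanishes a.e.\ on $(t_1,t_2)$, with $0<t_1<t_2<\infty$, and on no larger open interval, then
\[
\gamma/\beta\le S(t_2)<\gamma/\beta+I(t_2).
\]
(b) For every $\delta\in(0,\gamma)$ there are a convex health cost $F$ as in Section \ref{setting}, a linear cost $C$ on some $[0,\umax]$, and an initial state, for which no optimal control has a single intervention period.
\end{teo}
\begin{proof} See \ref{pfsharp}. \end{proof}

The inequalities in (a) describe the part of an uncontrolled epidemic between the peak of incidence and the peak of prevalence.

\section{Discussion and conclusions}

We have shown that discounting, and hence a constant hazard of vaccine arrival, does not justify repeated lockdowns in the SIR model with the usual health costs. The conclusion does not depend on how the intervention cost varies with intensity. When repeated lockdowns are optimal in a richer model, as in \cite{caulkins}, they must therefore come from a feature outside our assumptions. Theorem \ref{sharp} identifies one such feature: a health cost that steepens abruptly above some prevalence.

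Discounting does change the strategy within the intervention period. With linear costs, the undiscounted problems in \cite{kruse,bliman,ketcheson,britton} have bang-bang solutions, whereas here an intermediate control can be necessary. Formula \eqref{us} has a simple interpretation. When $(\gamma-\delta)I$ is small compared with $\delta S$, the effective reproduction number during a singular phase is approximately
\[
1-\frac\delta\gamma+\frac{a\beta SI}{\kappa\gamma},
\]
which equals one at the prevalence $I=\delta\kappa/(a\beta S)$. Near this level the planner keeps the epidemic almost stationary while waiting for the vaccine. This agrees with the long phases with reproduction number close to one reported in \cite{farboodi,assenza}. Singular phases of this kind need no constraint on hospital capacity, unlike the phase of constant prevalence in \cite{miclo}.

Our results also differ from those for the eradication time. In \cite{bolzoni} the optimal reduction of transmission may be postponed beyond the peak of infection. By Theorem \ref{main}, this never happens for problem \eqref{OC}.

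Some questions remain open. We do not claim that the optimal control is unique, or that all the phases in Theorem \ref{linear} can occur together. The proofs do not cover $\delta\ge\gamma$, non-exponential arrival times, or intervention costs that depend on the state, as in the version of \cite{alvarez} in which the recovered are exempt from the lockdown.

\appendix
\section{}\label{appA}

In both appendices we choose the units of time and population so that $\beta=\gamma=1$. Then $0<\delta<1$, and the assumptions on $F$ and $C$ are unchanged. We drop the superscript $*$ and write
\[
v=1-u,\qquad g=1-\delta,\qquad \rho=S-g,\qquad h(I)=IF'(I)-F(I).
\]
Note that $h(0)=0$ and $h'(I)=IF''(I)\ge0$. The results of this appendix also hold for $U=\{0\}$, that is, for the uncontrolled epidemic.

\begin{oss}\label{basic}
Let $N=S(0)+I(0)$. For every control, $S$ is non-increasing, $S+I\le N$, $\int_0^\infty I\,dt\le N$, $S\ge S(0)e^{-N}$ and $I(t)\to0$. Moreover $I(s)\le\hat I(t)$ for all $s\ge t$, where
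\[
\hat I=\begin{cases} I+S-1-\ln S&\text{if }S\ge1\\ I&\text{if }S\le1.\end{cases}
\]
The quantity $\hat I$ is constant while $u=0$ and $S\ge1$.
\end{oss}
\noindent Indeed, $S+I$, $\ln S$ and $I+S-\ln S$ have derivatives $-I$, $-vI$ and $-uI$. Also, $S-\ln S\ge1$, and $\dot I\le0$ when $S\le1$.

\begin{teo}\label{exist}
If $U$ is an interval and $C$ is convex, problem \eqref{OC} has a solution.
\end{teo}
\begin{proof}
A minimizing sequence has a subsequence that converges weakly-$*$ in $L^\infty$ to an admissible control. The states are bounded and \eqref{SIR} is affine in $u$, so the states converge locally uniformly to the corresponding trajectory. The health costs converge by dominated convergence. The functional $\int_0^\infty e^{-\delta t}C(u)\,dt$ is weakly lower semicontinuous by convexity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PMP}]
In the variables $z=(\ln S,\ln I)$ we have $\dot z=(-vI,\,vS-1)$. The variational equations are $\dot\xi=-vI\eta$, $\dot\eta=vS\xi$. The norm $M|\xi|+|\eta|$ grows at a relative rate of at most $MI+N/M$. Taking $M=2N/\delta$ and using Remark \ref{basic}, we find that the fundamental matrix satisfies
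\begin{equation}\label{fund}
\|\Phi(s,t)\|\le \mathrm{const}\cdot e^{\delta(s-t)/2},\qquad s\ge t,
\end{equation}
uniformly over all controls and over bounded sets of initial states $(S,I)$. Hence, for a fixed control, the remaining cost is differentiable with respect to $z(t)$, with bounded gradient
\begin{equation}\label{cauchy}
\binom{A(t)}{B(t)}=\int_t^\infty e^{-\delta(s-t)}\,\Phi(s,t)^{\sf T}\binom{0}{I(s)F'(I(s))}\,ds .
\end{equation}
Put $\lambda_S=A/S$ and $\lambda_I=B/I$, so that $\psi=SB-IA$. Differentiating \eqref{cauchy} gives the adjoint equations in the form
\begin{equation}\label{adj}
\dot A=\delta A-vSB,\qquad \dot B=\delta B-IF'(I)+vIA .
\end{equation}
Replace $u$ by $w\in U$ on $[t-\epsilon,t]$, where $t$ is a Lebesgue point. The cost changes by $\epsilon e^{-\delta t}[\H(w)-\H(u(t))]+o(\epsilon)$, which proves condition 1.

The minimized Hamiltonian $H(t)$ is bounded and Lipschitz. For a.e.\ $t$ its derivative can be computed with the control frozen at $u(t)$. This gives $\dot H=\delta\,(A,B)\cdot\dot z=\delta(H-F-C)$. The only bounded solution of this equation is $H=\delta V$.
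\end{proof}

Let $m(\psi)=\min_{w\in U}[C(w)+(1-w)\psi]$, and note that $m(\psi)=\psi$ for $\psi\le\kappa$. Condition 2 reads $\delta V=F+m(\psi)-B$. Together with \eqref{adj}, this shows that $\psi$ is of class $\mathcal C^1$ and
\begin{equation}\label{dpsi}
\dot\psi=-g\psi+S\big(B-IF'(I)\big)=-g\psi+S\big(m(\psi)-\delta V-h(I)\big).
\end{equation}

\begin{lem}\label{signs}
Along an optimal trajectory, $\psi>0$, $A\ge0$, $\psi(t)\to0$ as $t\to\infty$, and
\begin{equation}\label{Bbound}
\psi/S\le B\le V+h(\hat I)/\delta .
\end{equation}
\end{lem}
\begin{proof}
Since $B$ is bounded, \eqref{adj} gives
\begin{equation}\label{Bint}
B(t)=\int_t^\infty e^{-\delta(s-t)}I\,(F'(I)-vA)\,ds .
\end{equation}
Where $\psi\le0$ we have $\dot\psi=\rho\psi-S(\delta V+h)$, with $\delta V+h>0$. Suppose that $\psi\le0$ at some time. Then $\psi<0$ and $u=0$ at all later times, and
\[
\frac{d}{dt}\Big(e^{-\delta t}\frac{\psi}{I}\Big)=-e^{-\delta t}\frac SI(\delta V+h)<0 .
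\]
Hence $\psi/I\to-\infty$. However, in an uncontrolled epidemic $I$ is eventually decreasing, so $B/I$ is bounded by \eqref{Bint}. Then $\psi/I=SB/I-A$ is bounded, a contradiction. Thus $\psi>0$.

The bounded function $\lambda_S=A/S$ satisfies $\dot\lambda_S=\delta\lambda_S-v\psi/S$, so
\begin{equation}\label{lS}
\lambda_S(t)=\int_t^\infty e^{-\delta(s-t)}\,\frac{v\psi}{S}\,ds\ge0 .
\end{equation}
Therefore $\psi\le SB$. By \eqref{Bint} and $I\to0$, it follows that $\psi\to0$. Finally, from $\dot V=\delta V-F-C$ and \eqref{adj},
\[
V(t)-B(t)=\int_t^\infty e^{-\delta(s-t)}\big[C(u)+vIA-h(I)\big]\,ds\ge-h(\hat I(t))/\delta .\qedhere
\]
\end{proof}

The second inequality for $V$ is obtained by the classical verification method, from an explicit subsolution of the Hamilton--Jacobi--Bellman equation.

\begin{lem}\label{lower}
For every control and at every time,
\begin{equation}\label{Vbound}
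\delta V+h(I)\ \ge\ (\rho+I)\,\min\Big\{\frac\kappa S,\ \frac{\delta IF'(I)}{(1+\delta)I+\delta^2}\Big\}.
\end{equation}
\end{lem}
\begin{proof}
It is enough to consider time $0$, with state $(S_0,I_0)$. Denote the minimum in \eqref{Vbound} by $\delta\sigma$, and set
\[
W=\sigma\big[S+I-g+\delta\ln(I/I_0)\big].
\]
Then $\dot W=\sigma[-I+\delta(vS-1)]$. Using $S\le S_0$ and $1+\ln y\le y$, we get
\begin{align*}
\delta W-\dot W&=\delta\sigma Su+(1+\delta)\sigma I+\delta^2\sigma\big(1+\ln(I/I_0)\big)\\
&\le\kappa u+\sigma\big(1+\delta+\delta^2/I_0\big)I\\
&\le C(u)+F'(I_0)\,I\ \le\ C(u)+F(I)+h(I_0).
\end{align*}
The last step is the convexity of $F$. Since $|\ln I|$ grows at most linearly in time, $e^{-\delta t}W\to0$. Multiplying by $e^{-\delta t}$ and integrating gives $W(0)\le V(0)+h(I_0)/\delta$, which is \eqref{Vbound}.
\end{proof}

\section{}

For $\kappa>0$ we define
\[
Z=\kappa\rho/S-\delta V-h(I).
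\]
By \eqref{dpsi},
\begin{equation}\label{contact}
\dot\psi=SZ\qquad\text{whenever }\psi=\kappa .
\end{equation}
The identity $m(\psi)=\kappa+v(\psi-\kappa)$ holds a.e.\ on the set where $u=0$, and a.e.\ on $[0,\infty)$ if $C(u)=\kappa u$. In both cases \eqref{dpsi} gives
\begin{equation}\label{dchi}
\frac{d}{dt}\Big(e^{-\delta t}\,\frac{\psi-\kappa}{I}\Big)=e^{-\delta t}\,\frac SI\,Z .
\end{equation}
Direct differentiation gives, a.e.,
\begin{equation}\label{dZ}
\dot Z=\delta Z+Q(u),\qquad
Q(u)=\delta\big(IF'(I)+C(u)\big)-\frac\kappa S(\delta\rho+gvI)-I^2F''(I)(vS-1).
\end{equation}
The function $Q$ depends only on the state and the control.

The derivative of a Lipschitz function vanishes a.e.\ on each of its level sets. Applying this first to $\psi$ and then to $Z$, we obtain
\begin{equation}\label{sing}
\dot\psi=Z=Q(u)=0\qquad\text{a.e.\ on }\{\psi=\kappa\}.
\end{equation}

\subsection{Proof for the single intervention period}\label{pfmain}

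\begin{lem}\label{entry}
Let $\kappa>0$. At any time at which $\psi=\kappa$ and $\dot\psi\ge0$, we have $S\ge1$ and
\begin{equation}\label{E}
\delta IF'(I)-\big[h(\hat I)-h(I)\big]\le\kappa(\rho-\delta g)/S .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{contact} we have $Z\ge0$. Hence \eqref{Bbound} gives
\[
\delta\kappa/S\le\delta B\le\kappa\rho/S+h(\hat I)-h(I).
\]
If $S<1$, then $\hat I=I$ and $\rho<\delta$, which is impossible. Next, the first expression in \eqref{dpsi} gives $B\ge IF'(I)+g\kappa/S$. Combining this with the upper bound for $\delta B$ proves \eqref{E}.
\end{proof}

\begin{lem}\label{key}
Let $\kappa>0$ and $t_0\le t_2$, with $u=0$ a.e.\ on $[t_0,t_2]$. Suppose that
\[
Z=0\ \text{ and }\ Q(0)\ge0\ \text{ at }t_0,\qquad \psi=\kappa\ \text{ and }\ \dot\psi\ge0\ \text{ at }t_2 .
\]
Then $1\le S<1+I$ on $[t_0,t_2]$, and $F$ does not satisfy \eqref{G}.
\end{lem}
\begin{proof}
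(i) By Lemma \ref{entry}, $S\ge1$ on $[t_0,t_2]$. On this interval $I$ is therefore non-decreasing and $\hat I$ is constant, so the left side of \eqref{E} is non-decreasing in time. The right side equals $\kappa-\kappa(1-\delta^2)/S$ and is non-increasing in time. Since \eqref{E} holds at $t_2$, it also holds at $t_0$.

From now on all quantities are evaluated at $t_0$. The condition $Q(0)\ge0$ reads
\begin{equation}\label{Qpos}
\kappa(\delta\rho+gI)/S\le\delta IF'(I)-I^2F''(I)(S-1).
\end{equation}

(ii) Suppose that $I\le S-1$. Then $(1+\delta)I+\delta^2\le I+\delta\rho$. We also have
\[
(\rho+I)(\delta\rho+gI)-\rho(I+\delta\rho)=gI^2>0 .
\]
These two facts and \eqref{Qpos} give
\[
\frac{(\rho+I)\,\delta IF'(I)}{(1+\delta)I+\delta^2}
\ge\frac{(\rho+I)\,\delta IF'(I)}{I+\delta\rho}
>\frac{\rho\,\delta IF'(I)}{\delta\rho+gI}\ge\frac{\kappa\rho}{S}.
\]
Clearly $(\rho+I)\kappa/S>\kappa\rho/S$ as well. Lemma \ref{lower} then yields $\delta V+h(I)>\kappa\rho/S$, contradicting $Z=0$. Thus $I>S-1$ at $t_0$, and by monotonicity on all of $[t_0,t_2]$.

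(iii) Suppose that \eqref{G} holds, and let $d=(\hat I-I)/I=(S-1-\ln S)/I$. From $I>S-1\ge0$ and $\ln S\ge2(S-1)/(S+1)$ we obtain $d\le(S-1)/(S+1)$. Equivalently, $2d/(1-d)\le S-1$. Consequently
\[
\frac{(1+d)^5-1}{5}=d+2d^2+2d^3+d^4+\frac{d^5}{5}\le\frac{2d}{1-d}\le S-1 .
\]
By \eqref{G},
\[
h(\hat I)-h(I)=\int_I^{\hat I}yF''(y)\,dy\le I^2F''(I)\,\frac{(1+d)^5-1}{5}\le I^2F''(I)(S-1).
\]
Now \eqref{Qpos} and \eqref{E} imply $\delta\rho+gI\le\rho-\delta g$. Since $g=1-\delta>0$, this means $I\le\rho-\delta=S-1$, contradicting (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\kappa=0$, then $u>0$ a.e.\ by Lemma \ref{signs} and \eqref{rule}. Let $\kappa>0$. The set $K=\{t:\psi(t)\ge\kappa\}$ is compact by Lemma \ref{signs}.

Suppose that $K$ is not an interval. Then there are $t_1<t_2$ with $\psi=\kappa$ at both times and $\psi<\kappa$ between them. On $(t_1,t_2)$ we have $u=0$, and $Z$ is of class $\mathcal C^1$. By \eqref{dchi}, $Z$ is negative at some point of this interval and positive at a later one. Let $t_0$ be the last zero of $Z$ before the latter point. Then $\dot Z(t_0)\ge0$, so $Q(0)\ge0$ at $t_0$ by \eqref{dZ}. Also $\dot\psi(t_2)\ge0$. Lemma \ref{key} now contradicts \eqref{G}. Hence $K$ is an interval.

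By \eqref{rule}, $u=0$ a.e.\ outside $K$, and $u>0$ a.e.\ on $\{\psi>\kappa\}$. By \eqref{sing}, almost every point $t$ of $\{\psi=\kappa,\ u=0\}$ satisfies the hypotheses of Lemma \ref{key} with $t_0=t_2=t$. This set is therefore null, and $u>0$ a.e.\ on $K$.

Finally, if $K$ begins at $t>0$, then $\psi(t)=\kappa$ and $\dot\psi(t)\ge0$. Thus $S(t)\ge1$ by Lemma \ref{entry}.
\end{proof}

\subsection{Proof for linear costs}\label{pflinear}

We prove Theorem \ref{linear}. Multiplying the cost by a constant, we may take $F(I)=I$. Put $v_0=1-\umax$. Then
\begin{equation}\label{Qlin}
Q(u)=\frac{\kappa(\delta S+gI)}{S}\,(v_s-v),\qquad v_s=\frac{\delta(SI+\kappa g)}{\kappa(\delta S+gI)} .
\end{equation}
In the original units, $1-v_s$ is the feedback \eqref{us}. On the interval $K$ we have, a.e., $v=v_0$ where $\psi>\kappa$ and, by \eqref{sing}, $v=v_s$ where $\psi=\kappa$. It therefore suffices to show that at most one component of $\{\psi>\kappa\}$ begins in the interior of $K$.

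(i) At the left end of such a component, $\psi$ has a local minimum, so $Z=0$ by \eqref{contact}. At both ends $\psi=\kappa$. By \eqref{dchi}, $Z$ is positive at some time of the component and negative at a later one. By \eqref{dZ} and \eqref{Qlin}, the derivative of $e^{-\delta t}Z$ on the component has the sign of $v_s-v_0$. Hence $v_s-v_0$ is also positive at some time of the component and negative at a later one.

If $v_0=0$ this is impossible, because $v_s>0$. Let $v_0>0$ and suppose that there are two such components. Then $v_s-v_0$ takes the signs $+,-,+,-$, in this order, on $K$.

(ii) Set $X=v_0S$, $Y=v_0I$, $\Lambda=\kappa v_0^2/\delta$ and $c=\delta g\Lambda(\Lambda-1)$. Then $v_s-v_0$ is a positive multiple of
\[
q=(X-g\Lambda)(Y-\delta\Lambda)-c .
\]
Since $|v-v_0|\le|v_s-v_0|$ a.e.\ on $K$, the state is differentiable at each zero of $q$ in the interior of $K$, with $\dot X=-XY$ and $\dot Y=(X-1)Y$. At such a zero, if $X\ne g\Lambda$,
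\begin{equation}\label{dq}
Y=\delta\Lambda\,\frac{X-g}{X-g\Lambda},\qquad
\dot q=XY\,\frac{\varphi(X)-c}{X-g\Lambda},\qquad
\varphi(X)=\Big(1-\frac1X\Big)(X-g\Lambda)^2 .
\end{equation}
By (i), $q$ has zeros $s_1<s_2<s_3$ with $\dot q(s_1)\le0$, $\dot q(s_2)\ge0$ and $\dot q(s_3)\le0$. The corresponding values of $X$ satisfy $X_1>X_2>X_3$. We show that this is impossible.

(iii) Let $\Lambda\ge1$, so that $c\ge0$. At a zero with $X<g$, \eqref{dq} gives $\dot q>0$. Thus $X_3\ge g$ and $X_2>g$, and then $Y>0$ forces $X_2>g\Lambda$. From $\dot q(s_2)\ge0$ we get $\varphi(X_2)\ge c\ge0$, so $X_2\ge1$. The function $\varphi$ is strictly increasing beyond $\max\{1,g\Lambda\}$. Hence $\varphi(X_1)>c$ and $\dot q(s_1)>0$, a contradiction.

(iv) Let $\Lambda<1$, so that $c<0$. At a zero of $q$, either $X>g$ and $Y<\delta\Lambda$, or $X<g\Lambda$ and $Y>\delta\Lambda$. We have
\[
\varphi'(X)=(X-g\Lambda)(2X^2-X-g\Lambda)/X^2 .
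\]
Let $\bar X\in(g\Lambda,1)$ be the positive root of $2X^2-X=g\Lambda$. Then $\varphi$ increases strictly on $(0,g\Lambda)$, decreases strictly on $(g\Lambda,\bar X)$, and increases strictly beyond $\bar X$.

If $X_2<g\Lambda$, then $\varphi(X_3)<\varphi(X_2)\le c$, and so $\dot q(s_3)>0$, which is excluded. Hence $X_1>X_2>g$ and $\varphi(X_1)\le c\le\varphi(X_2)$. This requires $X_2<\bar X$. It follows that $\varphi>c$ on $(g,X_2)$, so $X_3<g\Lambda$. Therefore $Y$ passes from below $\delta\Lambda$ to above $\delta\Lambda$ during $(s_2,s_3)$.

On the other hand, $g<X_2<\bar X$ gives $X_2(X_2-\delta)<X_2(2X_2-1)<g\Lambda$. By convexity, $X(X-\delta)<g\Lambda$ for all $0<X\le X_2$. For these $X$, on the line $Y=\delta\Lambda$ we have
\[
v_0S=X<1,\qquad v_sS=\frac{X(X+g)}{X+g\Lambda}<1 .
\]
Thus $Y$ decreases near this line under both possible controls, and cannot cross it upwards. This contradiction completes the proof. \qed

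\subsection{Proof for complete lockdown}\label{pfcomplete}

We prove Theorem \ref{complete}. Here $v_0=0$, so $Q(1)>0$ by \eqref{Qlin}. Suppose that a component of $\{\psi>\kappa\}$ begins at a positive time. Then $Z\ge0$ at that time by \eqref{contact}, and $Z>0$ on the component by \eqref{dZ}. By \eqref{dchi} the component never ends, contradicting $\psi\to0$. Hence a phase of maximum control can begin only at time $0$. Theorem \ref{main}, \eqref{sing} and $v_s>0$ now give the stated form of the control.

Fix $S(0)>1$. The uncontrolled epidemic passes through the state $(1,\hat I(0))$. At that state its switching function is positive by Lemma \ref{signs}, and depends continuously on $\hat I(0)$ by \eqref{fund} and \eqref{cauchy}. For $I(0)\in(0,1]$, the value $\hat I(0)$ stays in a compact subset of $(0,\infty)$. The switching function at that state is therefore at least some $\kappa_0>0$. If $\kappa<\kappa_0$, the control $u\equiv0$ violates \eqref{rule} and is not optimal.

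As $I(0)\to0$, the cost $J(0)$ of the uncontrolled epidemic tends to zero by dominated convergence. For an optimal control, \eqref{Bbound} with $h=0$ gives $\psi(0)\le S(0)V(0)\le S(0)J(0)$. Thus $\psi(0)<\kappa$ for small $I(0)$. The intervention period then begins at a positive time, has positive length, and contains no phase of maximum control. \qed

\subsection{Proof for general convex health costs}\label{pfsharp}

We prove Theorem \ref{sharp}.

(a) Here $\kappa>0$, since otherwise $u>0$ a.e. By \eqref{rule} and the maximality of the interval, $\psi\le\kappa$ on $[t_1,t_2]$, with equality at both ends. In particular $\dot\psi(t_2)\ge0$. There is a time $t_0\in(t_1,t_2)$ with $Z=0$ and $Q(0)\ge0$. This follows from \eqref{sing} if $\psi\equiv\kappa$ on the interval, and otherwise from \eqref{dchi}, as in the proof of Theorem \ref{main}. Lemma \ref{key} gives the claim.

(b) (i) Consider the uncontrolled epidemic with $S(0)=1$ and $I(0)=p$, extended to negative times. Its prevalence peaks at $t=0$. Along it, $V$, $A$, $B$ and $\psi$ depend linearly on $F$. We use the subscript $1$ for $F_1(I)=I$, and the subscript $2$ for $F_2(I)=\max\{I-b,0\}^3$, where $0<b<p$.

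For $t\ge0$ we have $I\le p$, hence $0\le1-S\le pt$ and $I\ge p(1-pt^2/2)$. Substituting these bounds back into \eqref{SIR} gives $I(t)=p-p^2t^2/2+O\big(p^3(t^3+t^4)\big)$, uniformly in $t\ge0$. Thus $V_1(0)=p/\delta-p^2/\delta^3+O(p^3)$. We fix $p$ so small that
\begin{equation}\label{pos}
p-V_1(0)\,\frac{\delta^2+gp}{\delta}=\frac{p^2}{\delta}+O(p^3)>0 .
\end{equation}
By \eqref{dpsi}, \eqref{Bbound} and \eqref{lS},
\[
\dot\psi_1(0)=\delta\big(\psi_1(0)-V_1(0)\big)\le-\delta pA_1(0)<0 .
\]

(ii) Let $[t_-,t_+]$ be the interval on which $I\ge b$, and let $M=\int_{t_-}^{t_+}IF_2'(I)\,dt$. As $b\uparrow p$, this interval shrinks to $\{0\}$. The functions $A_2$, $B_2$ and $V_2$ vanish after $t_+$. From \eqref{adj} and $F_2(I)\le(p-b)F_2'(I)$ we obtain, at time $t_-$,
\[
B_2=(1+o(1))M,\qquad A_2=o(M),\qquad V_2=o(M),\qquad \dot\psi_2=(\delta+o(1))M .
\]
Take $F=F_1+\omega F_2$ with $\omega=-\dot\psi_1(t_-)/\dot\psi_2(t_-)$. For $b$ close to $p$ we have $\omega>0$, so $F$ satisfies the standing assumptions. Moreover $\dot\psi(t_-)=0$ and, since $\omega M$ is bounded, $V(t_-)\to V_1(0)$.

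At $t_-$ we have $F'=1$ and $F''=h=0$. Differentiating $\dot\psi=\rho\psi-S(\delta V+h)$, and using $\rho\psi=\delta SV$ at $t_-$, we find
\[
\ddot\psi(t_-)=\delta S\Big[I-V\,\frac{\delta\rho+gI}{\rho}\Big].
\]
By \eqref{pos}, this is positive for $b$ close to $p$. We fix such a $b$. Then $\psi$ has a strict local minimum at $t_-$, so there are $\eta,\kappa>0$ with $\psi(t_-)<\kappa<\psi(t_-\pm\eta)$.

(iii) Consider problem \eqref{OC} started from the state at time $t_--\eta$, with this $F$, with $C(u)=\kappa u$ and with $U=[0,\umax]$. Optimal controls exist by Theorem \ref{exist}. As $\umax\to0$, the controlled trajectories converge to the uncontrolled one, uniformly over all controls and on bounded time intervals. By \eqref{fund} and \eqref{cauchy}, so do their switching functions. Hence, for small $\umax$, \eqref{rule} shows that every optimal control is positive just after $t_--\eta$, zero near $t_-$, and positive again near $t_-+\eta$. \qed

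\end{document}
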